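\documentclass[fleqn,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uB}{\mathrm{uB}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ADR}{\mathsf{AD}_{\bbR}}
\newcommand{\restrict}{\mathord{\restriction}}
\newcommand{\less}{\mathord{<}}
\newcommand{\powerset}{\mathcal{P}}
\DeclareMathOperator{\ran}{ran}
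\DeclareMathOperator{\p}{p}
\DeclareMathOperator{\New}{New}

\begin{document}

\title[Determinacy with all sets universally Baire]
{A short proof of the Larson--Sargsyan--Wilson theorem on determinacy and universal Baireness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a cardinal that is a limit of Woodin cardinals and of strong cardinals, Larson, Sargsyan and Wilson built a model of $\ADR$ whose sets of reals are all universally Baire. Their model is obtained by adding a predicate to Woodin's derived model, and the difficulty is to show that the predicate adds no sets of reals. We give a shorter proof of their theorem. A game of Solovay shows that any two genericity iterates must agree about the first new set, and this agreement yields trees which show that the set is not new.
\end{abstract}

\maketitle

\section{Introduction}

The universally Baire sets of Feng, Magidor and Woodin \cite{FMW} are the sets of reals that can be reinterpreted, by means of trees, in every forcing extension. Determinacy supplies such trees only to a limited extent. Woodin's derived model at a limit $\lambda$ of Woodin cardinals and of $\less\lambda$-strong cardinals satisfies $\ADR$, the determinacy of all games of length $\omega$ on the reals, and all of its sets of reals are Suslin. To make them universally Baire one needs trees for arbitrarily large posets. Larson, Sargsyan and Wilson \cite{LSW} obtained these by constructing relative to a predicate $F$ that records how each set is to be reinterpreted. Their main theorem, which we state in full in Section \ref{sec-main}, has the following consequence.

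\begin{thm}[Larson--Sargsyan--Wilson]\label{thm-con}
The theory $\ZF+\ADR+{}$``all sets of reals are universally Baire'' is consistent relative to $\ZFC$ with a cardinal that is a limit both of Woodin cardinals and of strong cardinals.
\end{thm}

M\"uller \cite{Muller} proved that the two theories are equiconsistent. In this paper we give a shorter proof of the main theorem of \cite{LSW}, with the same hypothesis and all of its conclusions.

The hard part of that theorem is that $F$ adds no sets of reals. The proof in \cite{LSW} first establishes $\Sigma^2_1$ reflection for the enlarged model, using tower-flipping functions, Windszus's theorem on iteration trees, and a division into two cases. It deduces $\AD^+$, which places the sets of reals of the model in Woodin's maximal (``new'') derived model. Finally it shows, using Suslin norms and the theory of Suslin cardinals, that the maximal derived model has only Suslin sets.

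We replace these steps by a single comparison. Suppose that $F$ adds a set of reals, and consider the first one that is definable from a given old set $B$. A genericity iteration of a countable hull of $V$ reproduces this situation over the reals of $V$, with an initial segment $\Gamma$ of the universally Baire sets as the old sets. If two iterations gave $\Gamma_0\subsetneq\Gamma_1$, then real games with payoffs in $\Gamma_1$ would define the first new set over $\Gamma_0$ from $B$ and an ordinal. Under $\ADR$ the sets so definable are Wadge bounded, and we can arrange in advance that $\Gamma_0$ contains a bound. So all iterations give the same $\Gamma$, and hence the same first new set. The trees that search for hulls then show that this set is Suslin and co-Suslin, which makes it old.

Apart from basic facts about forcing and measures, we quote three classical results: Theorem \ref{thm-hom} on homogeneously Suslin sets, Woodin's Theorem \ref{thm-dm} on the original derived model, and Theorem \ref{thm-neeman} on making one real generic. None of them involves $F$, and no result of \cite{LSW} is assumed.

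Section \ref{sec-uB} collects the background, and Section \ref{sec-models} introduces the models. Section \ref{sec-main} states the main theorem and reduces it to the assertion that no sets of reals are added. Sections \ref{sec-iterations} and \ref{sec-games} treat genericity iterations and real games respectively, and Section \ref{sec-nonew} combines them to prove that assertion.

\begin{rem}
The predicate $F$, the model, and the arguments of Sections \ref{sec-models} and \ref{sec-main} come from \cite{LSW}; we have only shortened them. Genericity iterations are used as in Neeman \cite{NeeHandbook} and Steel \cite{SteSTFree}. The ideas of examining a least counterexample in different iterates, and of moving measures by a realization map, appear in \cite{SteSTFree} and \cite{LSW}. Lemma \ref{lem-code} is our form of the second idea. The game in Section \ref{sec-games} is the one with which Solovay \cite{Solovay} obtained a normal measure on $\powerset_{\omega_1}(\bbR)$, and building trees from countable hulls goes back to \cite{FMW}. What is new here is the comparison in Sections \ref{sec-games} and \ref{sec-nonew}.
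\end{rem}

\section{Universally Baire sets and symmetric extensions}\label{sec-uB}

We write $\bbR$ for $\omega^\omega$. If $T$ is a tree on $\nu\times\Ord$, where $\nu$ is an ordinal, then $\p[T]\subseteq\nu^\omega$ is its projection. The statements $t\in\p[T]$ and $\p[S]\cap\p[T]=\emptyset$ are absolute between transitive models, by the absoluteness of wellfoundedness.

\begin{defn}[$\ZF$]
Trees $S,T$ on $\nu\times\Ord$ are \emph{$\bbQ$-absolutely complementing} if the poset $\bbQ$ forces that $\p[S]=\nu^\omega\setminus\p[T]$. A set $Z\subseteq\nu^\omega$ is \emph{universally Baire} if for each $\bbQ$ there is such a pair with $\p[S]=Z$. If $H\subseteq\bbQ$ is generic, the \emph{expansion} $Z^{V[H]}$ is then $\p[S]^{V[H]}$. The set $Z$ is \emph{$\kappa$-universally Baire} if one pair works for all posets of size less than $\kappa$. The class of universally Baire sets of reals is denoted by $\uB$.
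\end{defn}

Let $Z$ be universally Baire and let $U\in V$ be any tree. The absoluteness of disjointness gives
\begin{equation}\label{eq-incl}
\p[U]\subseteq Z\quad\Longrightarrow\quad \p[U]^{V[H]}\subseteq Z^{V[H]}.
\end{equation}
So expansions do not depend on the choice of trees. They commute with complements and with continuous preimages, and $Z^{V[H][H']}\cap V[H]=Z^{V[H]}$. We identify continuous maps with their codes.

From now on $V$ satisfies $\ZFC$, except where noted, and \emph{$\lambda$ is a limit of Woodin cardinals and of strong cardinals}. A poset is \emph{small} if its size is less than $\lambda$. Small forcing preserves the hypothesis on $\lambda$.

A \emph{tower} is a sequence of countably complete ultrafilters $\mu_n$ on $\zeta^n$ $(n<\omega)$, for some ordinal $\zeta$, in which each $\mu_{n+1}$ projects to $\mu_n$. It is \emph{wellfounded} if the direct limit of the ultrapowers is. Equivalently, for any sets $X_n\in\mu_n$ there is an $f\in\zeta^\omega$ with $f\restrict n\in X_n$ for all $n$. A set $A\subseteq\bbR$ is \emph{$\kappa$-homogeneous} if there are $\kappa$-complete ultrafilters $\mu_s$ $(s\in\omega^{<\omega})$ such that each $\langle\mu_{x\restrict n}:n<\omega\rangle$ is a tower, which is wellfounded exactly when $x\in A$. The next theorem combines work of Martin, Monk, Solovay, Steel and Woodin; see \cite[Section 3.3]{Larson} or \cite{SteDMT}.

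\begin{thm}\label{thm-hom}
A set of reals is $\lambda$-universally Baire if and only if it is $\kappa$-homogeneous for all $\kappa<\lambda$. These sets are prewellordered by the relation ``$A$ is a continuous preimage of $B$ or of its complement.''
\end{thm}

If $\kappa$ is strong and $\nu<\kappa$, then every $\kappa$-universally Baire $Z\subseteq\nu^\omega$ is universally Baire. Indeed, let $j\colon V\to N$ have critical point $\kappa$, with $V_\eta\subseteq N$ and $j(\kappa)>\eta$ for a large limit ordinal $\eta$. Then $j(Z)=Z$, and $j$ sends a pair of trees for $Z$ to a pair that works for all posets in $V_\eta$. In particular, Theorem \ref{thm-hom} describes $\uB$. We refer to rank in its prewellordering as \emph{Wadge rank}, and we let $\uB\restrict\theta$ consist of the sets of rank less than $\theta$.

Our first lemma shows that the universally Baire sets of a small extension come from universally Baire sets of the ground model.

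\begin{lem}\label{lem-code}
Let $g$ be generic for a small poset, and let $A\in\uB^{V[g]}$. There are an ordinal $\nu<\lambda$, a universally Baire set $Z\subseteq\nu^\omega$ in $V$, and a continuous $c\colon\bbR\to\nu^\omega$ in $V[g]$ such that $A=c^{-1}[Z^{V[g]}]$.
\end{lem}

\begin{proof}
Fix a strong cardinal $\kappa<\lambda$ above the size of the poset. Let the ultrafilters $\mu_s$, on finite powers of $\zeta$, witness that $A$ is $\kappa$-homogeneous in $V[g]$. By the Levy--Solovay theorem each $\mu_s$ is generated by a $\kappa$-complete ultrafilter of $V$. Since the poset has size less than $\kappa$, these generators all occur in a list $\langle u_i:i<\nu\rangle\in V$ of $\kappa$-complete ultrafilters on finite powers of $\zeta$, with $\nu<\kappa$. Let $c(x)(n)$ be the least $i$ such that $u_i$ generates $\mu_{x\restrict n}$.

In $V$, or in an extension by a poset of size less than $\kappa$, call $t\in\nu^\omega$ \emph{good} if $\langle u_{t(n)}:n<\omega\rangle$ generates a wellfounded tower. It suffices to find trees $S,T\in V$ that project, in all these models, to the good sequences and to the remaining ones. We can then take $Z=\p[S]^V$, which is universally Baire because $\kappa$ is strong.

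Let $T$ be the Martin--Solovay tree. It searches either for a failure of $t$ to index a tower, or for ordinals $\beta_n$ below a sufficiently large bound with $\beta_{n+1}<j_n(\beta_n)$ for all $n$. Here $j_n$ is the natural map from the ultrapower by $u_{t(n)}$ to the ultrapower by $u_{t(n+1)}$. Forcing of size less than $\kappa$ does not change these maps on the ordinals, so $T$ is as required.

To define $S$ we follow an observation of Woodin \cite[Proposition 2.5]{SteDMT}. For each $t\in V$ indexing an illfounded tower, choose sets $X^t_n\in u_{t(n)}$ witnessing illfoundedness. Let $X_i$ be the intersection of all the $X^t_n$ with $t(n)=i$. As $|\nu^\omega|<\kappa$, we have $X_i\in u_i$. Let $S$ be the tree whose branches are the pairs $(t,f)$ such that $t$ indexes a tower and $f\restrict n\in X_{t(n)}$ for all $n$. In each of our models every good sequence is in $\p[S]$. The projections of $S$ and $T$ are disjoint in $V$, and hence in all of the models. So $\p[S]$ is exactly the set of good sequences.
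\end{proof}

For a $V$-generic $G\subseteq\Col(\omega,\less\lambda)$, put $\bbR^*_G=\bigcup_{\xi<\lambda}\bbR^{V[G\restrict\xi]}$. Let $\Hom^*_G$ consist of the sets $A^*=A^{V[G]}\cap\bbR^*_G$, where $A$ is $\lambda$-universally Baire (equivalently, universally Baire) in some $V[G\restrict\xi]$ with $\xi<\lambda$. The \emph{symmetric extension} is
\[V(\bbR^*_G)=\HOD^{V[G]}_{V\cup\bbR^*_G\cup\{\bbR^*_G\}}.\]
By the homogeneity of the collapse, each subset of $V$ in $V(\bbR^*_G)$ lies in some $V[G\restrict\xi]$. In particular the reals of $V(\bbR^*_G)$ are $\bbR^*_G$. Each $V[G\restrict\xi]$ has $V[G]$ as a $\Col(\omega,\less\lambda)$-extension, and computes the same $\bbR^*_G$, $\Hom^*_G$ and symmetric extension.

\begin{lem}\label{lem-homstar}
For a set of reals in $V(\bbR^*_G)$, the following are equivalent there: it belongs to $\Hom^*_G$; it is universally Baire; it and its complement are Suslin.
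\end{lem}

\begin{proof}
Let $A\in\uB^{V[G\restrict\xi]}$ and let $\bbQ$ be a poset in $V(\bbR^*_G)$. There are trees for $A$ and its complement in $V[G\restrict\xi]$ that remain complementing in all $\bbQ$-extensions of $V[G]$. They show that $A^*$ is universally Baire in $V(\bbR^*_G)$, with expansion $A^{V[G][H]}\cap V(\bbR^*_G)[H]$ for $V[G]$-generic $H\subseteq\bbQ$. The second condition clearly implies the third. Finally, two trees that project to complements in $V(\bbR^*_G)$ lie in some $V[G\restrict\xi]$. By homogeneity this property of the trees is forced over $V[G\restrict\xi]$. The collapse absorbs every small poset, so the trees witness $\lambda$-universal Baireness in $V[G\restrict\xi]$.
\end{proof}

The following theorem of Woodin needs only that $\lambda$ is a limit of Woodin cardinals and of $\less\lambda$-strong cardinals. See \cite[Theorem 7.1 and Section 9]{SteDMT}, and \cite[Theorem 13.1]{LarsonAD} for the passage from Suslin representations to $\ADR$.

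\begin{thm}[Woodin]\label{thm-dm}
The sets of reals of $L(\bbR^*_G,\Hom^*_G)$ are exactly the members of $\Hom^*_G$. This model satisfies $\ADR$, and all of its sets of reals are Suslin in it.
\end{thm}

\section{The models $L^F(\bbR,\Gamma)$}\label{sec-models}

\begin{defn}[$\ZF$]
A quadruple $(A,\bbQ,q,\dot x)$ belongs to $F$ if $A\in\uB$, $\dot x$ is a name for a real in the poset $\bbQ$, and $q\in\bbQ$ forces $\dot x$ into the expansion of $A$. For $\Gamma\subseteq\uB$, the part of $F$ with first coordinate in $\Gamma$ is $F\restrict\Gamma$. We let $L^F_\alpha(\bbR,\Gamma)$ be level $\alpha$ of the constructible hierarchy relative to $F\restrict\Gamma$ that starts from
\[L^F_0(\bbR,\Gamma)=V_\omega\cup\bbR\cup\Gamma.\]
Each level carries the restriction of $F\restrict\Gamma$ as a predicate. The union of the levels is $L^F(\bbR,\Gamma)$.
\end{defn}

This is an inner model of $\ZF$, and it contains the intersection of $F\restrict\Gamma$ with any of its elements. As usual, each of its elements is definable over some level from $L^F_0(\bbR,\Gamma)$, finitely many members of that set, and finitely many ordinals.

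\begin{rem}\label{rem-agree}
To compare two versions of $F$ it is enough to compare expansions. Suppose that two transitive models contain $\bbQ$, $q$ and $\dot x$, and that we are given a universally Baire set in each. Suppose that every condition lies in a filter $H$, generic over both models, such that $\dot x_H$ is in both expansions or in neither. Then the models agree on whether $q$ forces $\dot x$ into the expansion. For if this fails in one of them, then some $r\le q$ forces the opposite there, and we can take $H$ through $r$. In the same way, they agree on whether $\dot x$ is a name for a real.
\end{rem}

\begin{lem}[$\ZF$]\label{lem-inner}
Let $\Gamma\subseteq\uB$. Let $N$ be an inner model of $\ZF$ that contains $\Gamma$ and all the reals, and satisfies $\Gamma\subseteq\uB$. Then $L^F(\bbR,\Gamma)^N=L^F(\bbR,\Gamma)$.
\end{lem}

\begin{proof}
Trees in $N$ for a set $A\in\Gamma$ and its complement have the same projections in $V$. By \eqref{eq-incl}, $A^{N[H]}=A^{V[H]}\cap N[H]$ whenever $H$ is $V$-generic for a poset in $N$. By Remark \ref{rem-agree}, $(F\restrict\Gamma)^N=(F\restrict\Gamma)\cap N$. So the two hierarchies agree at each level.
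\end{proof}

\begin{lem}\label{lem-absorb}
Every $A\in\Hom^*_G$ is universally Baire in the model $\cM=L^F(\bbR^*_G,\Hom^*_G)^{V(\bbR^*_G)}$.
\end{lem}

\begin{proof}
A \emph{semiscale} on $A$ is a sequence of prewellorderings $\le_n$ of $A$ with the following property: if reals $x_k\in A$ converge to $y$, and for each $n$ they are eventually $\le_n$-equivalent, then $y\in A$. Comparing the $n$-th entries of leftmost branches gives a semiscale on any Suslin set. By Theorem \ref{thm-dm}, $A$ therefore has a semiscale whose code $R=\{(n,x,y):x\le_n y\}$, regarded as a set of reals, is in $\Hom^*_G$.

Fix a poset $\bbQ\in\cM$, let $Y=\bbQ\cup\powerset(\bbQ)^{\cM}$, and let $H\subseteq\Col(\omega,Y)$ be $V[G]$-generic. As in Lemma \ref{lem-homstar}, take trees in $V(\bbR^*_G)$ for $A$, $R$ and their complements that remain complementing in $V[G][H]$. Let $A^H$ and $R^H$ be the resulting expansions to $V[G][H]$. Then $R^H$ codes a semiscale on $A^H$. Indeed, a counterexample consists of countably many reals that satisfy an arithmetic condition and have specified tuples in the projections of our four trees. It thus gives a branch through a tree on the ordinals that belongs to $V(\bbR^*_G)$. That tree would have a branch in $V(\bbR^*_G)$, giving a counterexample for $A$ and $R$.

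The predicate $F$ provides names in $\cM$ for $A^H\cap\cM[H]$ and $R^H\cap\cM[H]$. For $x\in A^H\cap\cM[H]$, let $\rho_n(x)$ be the rank of $x$ in the restriction to $\cM[H]$ of the $n$-th prewellordering. Let
\[S=\{(x\restrict k,\langle\rho_n(x):n<k\rangle):x\in A^H\cap\cM[H],\ k<\omega\}.\]
Clearly $A^H\cap\cM[H]\subseteq\p[S]$. Given a branch $(y,f)$ of $S$, choose in $V[G][H]$ a witness $x_k$ for each of its initial segments. The semiscale property gives $y\in A^H$. So in $\cM[H]$ the tree $S$ projects to $A^H\cap\cM[H]$. Define $T$ in the same way from the complement of $A$.

Changing finitely many values of the generic function changes neither $V[G][H]$ nor $\cM[H]$, and so it does not change $S$ or $T$. Any condition can be put into $H$ by such a change. So membership in $S$ and $T$ is decided over $\cM$ by the empty condition, and $S,T\in\cM$. Finally, each $q\in\bbQ$ belongs to an $\cM$-generic filter lying in $\cM[H]$, since $Y$ is countable there. As $S$ and $T$ project to complements in $\cM[H]$, they are $\bbQ$-absolutely complementing in $\cM$, where $\p[S]=A$.
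\end{proof}

\section{The main theorem}\label{sec-main}

\begin{mainthm*}[Larson--Sargsyan--Wilson]
Suppose that $\lambda$ is a limit of Woodin cardinals and of strong cardinals and that $G\subseteq\Col(\omega,\less\lambda)$ is $V$-generic. Put $\cM=L^F(\bbR^*_G,\Hom^*_G)^{V(\bbR^*_G)}$. Then:
\begin{enumerate}
\item $\cM\models\ADR$;
\item $\powerset(\bbR)^{\cM}=\Hom^*_G$;
\item in $\cM$, all sets of reals are universally Baire;
\item $\cM\models V=\HOD_{\powerset(\bbR)}$.
\end{enumerate}
Furthermore, $\cM$ is contained in every transitive model $\cM'\subseteq V(\bbR^*_G)$ of $\ZF+{}$``all sets of reals are universally Baire'' that includes $\bbR^*_G\cup\Hom^*_G\cup\Ord$.
\end{mainthm*}

By Lemma \ref{lem-homstar}, $F=F\restrict\Hom^*_G$ in $V(\bbR^*_G)$, so our definition of $\cM$ agrees with that of \cite{LSW}. Part (2) is the following theorem, which is proved in Section \ref{sec-nonew}.

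\begin{thm*}[\ref{thm-nonew}]
Every set of reals in $\cM$ belongs to $\Hom^*_G$.
\end{thm*}

Granting this, $\cM$ and $L(\bbR^*_G,\Hom^*_G)$ have the same sets of reals. Real games and their strategies are coded by sets of reals, so Theorem \ref{thm-dm} gives (1). Lemma \ref{lem-absorb} gives (3), and Theorem \ref{thm-con} follows.

Now let $\cM'$ be as in the last assertion. Its sets of reals are Suslin and co-Suslin in $V(\bbR^*_G)$, so $\powerset(\bbR)^{\cM'}=\Hom^*_G$ by Lemma \ref{lem-homstar}. Lemma \ref{lem-inner}, applied in $V(\bbR^*_G)$, yields
\[\cM=L^F(\bbR,\powerset(\bbR))^{\cM'}\subseteq\cM'.\]
By (3) we may take $\cM'=\cM$. Thus $\cM$ satisfies $V=L^F(\bbR,\powerset(\bbR))$, and each of its elements is ordinal definable in it from a set of reals. This proves (4).

\section{Genericity iterations}\label{sec-iterations}

Fix an ordinal $\gamma$ of cofinality greater than $\lambda$ such that $V_\gamma\prec_{\Sigma_m}V$, where $m$ is large enough for the finitely many statements that we shall transfer. A \emph{hull} is a triple $(P,\pi,g)$ such that $P$ is countable and transitive, $\pi\colon P\to V_\gamma$ is elementary with $\lambda\in\ran(\pi)$, and $g\subseteq\Col(\omega,\xi)$ is $P$-generic for some infinite $\xi<\pi^{-1}(\lambda)$.

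We use iteration trees only through the next statement. It is Neeman's genericity iteration \cite[Theorem 7.16]{NeeHandbook}, with the branch supplied by Martin and Steel \cite[Theorem 3.12]{MS} (see also \cite[Theorem 2.3]{NeeHandbook}).

\begin{thm}\label{thm-neeman}
Let $P$ be countable and transitive, let $\pi\colon P\to V_\gamma$ be elementary, let $\delta$ be Woodin in $P$, and let $\xi<\delta$. For any real $x$ there are a countable transitive $P'$ and elementary maps $i\colon P\to P'$ and $\pi'\colon P'\to V_\gamma$ such that $\pi'\circ i=\pi$, the map $i$ fixes all ordinals $\le\xi$, and $x\in P'[h]$ for some $P'$-generic $h\subseteq\Col(\omega,i(\delta))$.
\end{thm}

Repeating this $\omega$ times gives the usual $\bbR$-genericity iteration.

\begin{lem}\label{lem-iterate}
Let $(P,\pi,g)\in V$ be a hull. In some generic extension $V[K]$ there are a transitive $P'$ and elementary maps $i\colon P\to P'$ and $\pi'\colon P'\to V_\gamma$ with $\pi'\circ i=\pi$ such that, for $\lambda'=(\pi')^{-1}(\lambda)$,
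\begin{enumerate}
\item $g$ is $P'$-generic and $i$ extends to an elementary map $P[g]\to P'[g]$;
\item $\pi'\restrict\nu\in V$ for all $\nu<\lambda'$;
\item $\bbR^*_{G'}=\bbR^V$ for some $P'[g]$-generic $G'\subseteq\Col(\omega,\less\lambda')$.
\end{enumerate}
\end{lem}

\begin{proof}
We build hulls $(P_n,\pi_n,g_n)\in V$, with $g_n\subseteq\Col(\omega,\xi_n)$, starting from the given one. Suppose we have the $n$-th hull, a real $x$, and an ordinal $\beta<\pi_n^{-1}(\lambda)$. Choose a Woodin cardinal $\delta$ of $P_n$ with $\xi_n,\beta<\delta<\pi_n^{-1}(\lambda)$. Apply Theorem \ref{thm-neeman} to $\xi_n$, $\delta$ and a real coding $x$ and $g_n$. This gives the next hull and a map $i_n\colon P_n\to P_{n+1}$ that fixes the ordinals $\le\xi_n$, with $i_n(\beta)<\xi_{n+1}$ and $x,g_n\in P_{n+1}[g_{n+1}]$.

Let $K$ be generic for the poset of finite initial segments of such constructions, and let $P'$ be the direct limit of the $P_n$. The maps $\pi_n$ induce $\pi'\colon P'\to V_\gamma$, so we may take $P'$ to be transitive. The map from $P_n$ to $P'$ fixes the ordinals $\le\xi_n$. Hence the two models agree below rank $\xi_n+\omega$, the filter $g_n$ is $P'$-generic, $N_n=P'[g_n]$ has the same reals as $P_n[g_n]$, and $\pi'$ agrees with $\pi_n$ on $\xi_n$. By the genericity of $K$, the $\xi_n$ are cofinal in $\lambda'$ and the reals of the increasing chain $\langle N_n:n<\omega\rangle$ are exactly $\bbR^V$. This gives (1) and (2).

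For (3), we build $G'$ in $\omega$ steps, meeting the countably many dense sets of $N_0$ one at a time. Suppose that $G'\restrict\zeta$ has been built and that $N_0[G'\restrict\zeta]=N_n$. The next dense set contains a condition $r$ with $r\restrict\zeta\in G'\restrict\zeta$. Take $k>n$ with $\zeta<\xi_k$ and $r\in\Col(\omega,\less\xi_k)$. By the factor lemma \cite[Chapter 26]{Jech}, $N_k$ is a $\Col(\omega,\xi_k)$-extension of $N_n$. This forcing is equivalent to the part of the Levy collapse on the interval $[\zeta,\xi_k]$, below any condition. So we can extend $G'\restrict\zeta$ to a generic $G'\restrict(\xi_k+1)$ that contains $r$ and generates $N_k$.
\end{proof}

With these objects fixed, let $W$ be the symmetric extension of $P'[g]$ given by $G'$, and let $\Gamma=\Hom^*_{G'}=\uB^W$. Although $W$ need not belong to $V$, it computes its $L^F$ hierarchy correctly.

\begin{lem}\label{lem-correct}
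\begin{enumerate}
\item If $B\in\ran(\pi)\cap\uB$, then $i(\pi^{-1}(B))^*=B$.
\item $\Gamma=\uB^V\restrict\theta$ for some $\theta$.
\item For each ordinal $\alpha\in W$, the structure $L^F_\alpha(\bbR,\Gamma)$ is the same in $W$ as in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be $V[K]$-generic for a poset in $W$, and let $Z\subseteq\nu^\omega$ be universally Baire in $P'$. Choose trees $S,T\in P'$ for $Z$ and its complement that remain complementing in $P'[g][G'][H]$. The map $\pi'$ sends their branches pointwise to branches of $\pi'(S)$ and $\pi'(T)$. In $V$, the latter trees project to the universally Baire set $\pi'(Z)$ and its complement. So \eqref{eq-incl} gives, for all $t\in\nu^\omega\cap W[H]$,
\begin{equation}\label{eq-push}
t\in Z^{P'[g][G'][H]}\iff\pi'\circ t\in\pi'(Z)^{V[K][H]}.
\end{equation}
With $\nu=\omega$ and the trivial poset, this is (1).

Let $A\in\Gamma$. It comes from a universally Baire set of a small extension $P'[g][G'\restrict\zeta]$ of $P'$. Apply Lemma \ref{lem-code} over $P'$ to that set, obtaining $\nu<\lambda'$, $Z\in P'$ and $c$. Then $A^{W[H]}$ consists of the reals $x\in W[H]$ with $c(x)\in Z^{P'[g][G'][H]}$. The map $c$ is coded by a real of $W$, so it is in $V$. As $\pi'\restrict\nu\in V$, we can form in $V$ the universally Baire set
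\[A'=\{x\in\bbR:\pi'\circ c(x)\in\pi'(Z)\}.\]
By \eqref{eq-push},
\begin{equation}\label{eq-exp}
A^{W[H]}=(A')^{V[K][H]}\cap W[H].
\end{equation}
For the trivial poset this says that $A=A'$. Thus $\Gamma\subseteq\uB^V$. Since $W$ has all the reals of $V$, the class $\Gamma$ is closed under the continuous preimages of $V$, as well as under complements. Now (2) follows from Theorem \ref{thm-hom}.

By \eqref{eq-exp} and Remark \ref{rem-agree}, $F^W$ and $(F\restrict\Gamma)^V$ agree on $W\cap V$. So (3) follows by induction on $\alpha$.
\end{proof}

\section{New sets and real games}\label{sec-games}

\begin{defn}
Let $\Gamma\subseteq\uB$ and $B\in\Gamma$. Consider the sets
\[\{x\in\bbR:L^F_\alpha(\bbR,\Gamma)\models\varphi[x,B,L^F_0(\bbR,\Gamma),s]\},\]
where $\alpha>0$, $\varphi$ is a formula, and $s$ is a tuple of ordinals of $L^F_\alpha(\bbR,\Gamma)$ of the appropriate length. Order the triples $(\alpha,\varphi,s)$ lexicographically. If some triple gives a set outside $\Gamma$, then $\New(\Gamma,B)$ is the set given by the least such triple.
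\end{defn}

The next lemma is the main step. The model $N$ in it may be too short to contain the level at which $\New(\Gamma,B)$ appears. The game avoids this problem by using only countable levels.

\begin{lem}\label{lem-game}
Let $N$ be a transitive model of $\ADR$ and a sufficient fragment of $\ZF$ that contains all the reals, with $\powerset(\bbR)\cap N=\uB\restrict\theta'$ for some $\theta'$. Suppose that $\Gamma=\uB\restrict\theta$ is a proper subset of $\powerset(\bbR)\cap N$, that $B\in\Gamma$, and that $\New(\Gamma,B)$ exists. Then $\New(\Gamma,B)$ belongs to $N$ and is ordinal definable there from $B$.
\end{lem}

\begin{proof}
We first define a countable version of the construction. For a countable poset, ``all sufficiently generic filters'' means all filters meeting some countable family of dense sets. Given countable sets $\sigma\subseteq\bbR$ and $\Delta\subseteq\Gamma$, let $F_{\sigma,\Delta}$ consist of the hereditarily countable quadruples $(A\cap\sigma,\bbQ,q,\dot x)$ such that $A\in\Delta$, $q\in\bbQ$, and $\dot x$ is a $\bbQ$-name with the following property: for all sufficiently generic filters $H\subseteq\bbQ$, the set $\dot x_H$ is a real, and it belongs to $A$ if $q\in H$. Construct for $\omega_1$ steps relative to $F_{\sigma,\Delta}$, starting from
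\[V_\omega\cup\sigma\cup\{A\cap\sigma:A\in\Delta\}.\]
If $B\in\Delta$, define $\New(\sigma,\Delta,B)\subseteq\sigma$ from this hierarchy as above, with $B\cap\sigma$ as the parameter. It may fail to exist. These definitions quantify only over hereditarily countable sets and members of $\Delta$, so $N$ computes them correctly.

Let $X$ be a countable elementary submodel of a sufficiently correct $V_\eta$, with $\Gamma,B\in X$. Put $\sigma=X\cap\bbR$ and $\Delta=X\cap\Gamma$. We claim that
\begin{equation}\label{eq-condense}
\New(\sigma,\Delta,B)=\New(\Gamma,B)\cap\sigma.
\end{equation}
Let $\bar X$ be the transitive collapse of $X$. The collapse sends distinct sets $A\in\Delta$ to the distinct sets $A\cap\sigma$. For such an $A$ and a poset $\bbQ\in\bar X$, take trees $S,T$ for $A\cap\sigma$ and its complement that are $\bbQ$-absolutely complementing in $\bar X$. They embed into trees for $A$ and its complement, so $\p[S]\subseteq A$ and $\p[T]\cap A=\emptyset$. Hence $(A\cap\sigma)^{\bar X[H]}=A\cap\bar X[H]$ for every $\bar X$-generic $H\subseteq\bbQ$ in $V$. Each condition lies in such a filter that also meets any given countable family of dense sets. So, as in Remark \ref{rem-agree}, $\bar X$'s version of $F\restrict\Gamma$ is $F_{\sigma,\Delta}\cap\bar X$. Its version of the $L^F(\bbR,\Gamma)$ hierarchy is therefore an initial segment of the hierarchy just defined, and \eqref{eq-condense} follows by elementarity.

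In $N$, the class $\Gamma$ is definable from the ordinal $\theta$. It is Wadge bounded there, so $N$ has a surjection $E\colon\bbR\to\Gamma$. For any such $E\in N$ and any real $x$, consider the following game. Players I and II alternately play reals for $\omega$ moves. If $\sigma$ is the set of all the reals played, then II wins if and only if $\New(\sigma,E[\sigma],B)$ exists and contains $x$. The game is in $N$, so one of the players has a winning strategy $\tau\in N$. As $N$ contains every run, $\tau$ is also winning in $V$.

Take $X$ as above with $E,x,\tau\in X$. Then $\sigma=X\cap\bbR$ is closed under $\tau$, and $E[\sigma]=X\cap\Gamma$. Let the other player enumerate $\sigma$ against $\tau$. The set of reals played is exactly $\sigma$. By \eqref{eq-condense}, II wins this run if and only if $x\in\New(\Gamma,B)$. So $x\in\New(\Gamma,B)$ if and only if $N$ satisfies that II has a winning strategy in the game for $x$, for some (equivalently, every) surjection $E\colon\bbR\to\Gamma$. This defines $\New(\Gamma,B)$ in $N$ from $B$ and $\theta$.
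\end{proof}

\section{The sets of reals of $\cM$}\label{sec-nonew}

\begin{thm}\label{thm-nonew}
Every set of reals in $\cM$ belongs to $\Hom^*_G$.
\end{thm}

\begin{proof}
Suppose not. Finitely many members of $V_\omega\cup\bbR^*_G\cup\Hom^*_G$ can be coded by one member of $\Hom^*_G$. So there is a $B^*\in\Hom^*_G$ such that $A=\New(\Hom^*_G,B^*)$ exists in $V(\bbR^*_G)$.

Work for a moment in $L(\bbR^*_G,\Hom^*_G)$. By $\ADR$ there is a function $f\colon\bbR\to\bbR$ such that $f(x)$ is never ordinal definable from $B^*$ and $x$. Then $f$ is not ordinal definable from $B^*$ and any real. Let $C^*\in\Hom^*_G$ code $f$. It is not a continuous preimage of any set that is ordinal definable from $B^*$. By Wadge's lemma, every such set of reals is a continuous preimage of $C^*$.

Replacing $V$ by some $V[G\restrict\xi]$, we may assume that $B^*$ and $C^*$ come from sets $B,C\in\uB^V$. By homogeneity, over $V$ and hence over each of its small extensions, $\Col(\omega,\less\lambda)$ forces that the symmetric extension satisfies the following statement.
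\begin{itemize}
\item[$(\dagger)$] $\New(\Hom^*,B^*)$ exists. The model $L(\bbR,\Hom^*)$ satisfies $\ADR$ and has $\Hom^*$ as its collection of sets of reals. Each set of reals that is ordinal definable in that model from $B^*$ is a continuous preimage of $C^*$.
\end{itemize}
For a real $x$ in a small extension, let $\psi(x)$ say that $\Col(\omega,\less\lambda)$ forces $x\in\New(\Hom^*,B^*)$, as computed in the symmetric extension. By homogeneity again, for $\xi<\lambda$ and reals $x\in V[G\restrict\xi]$,
\begin{equation}\label{eq-psi}
x\in A\iff V[G\restrict\xi]\models\psi(x).
\end{equation}
Fix $\gamma$ as in Section \ref{sec-iterations}. From now on all hulls $(P,\pi,g)$ have $B,C\in\ran(\pi)$, and in $P[g]$ we interpret $\psi$ using the preimages of $\lambda$ and $B$.

\begin{claim*}
Let $(P_0,\pi_0,g_0)$ and $(P_1,\pi_1,g_1)$ be hulls in $V$, and let $x$ be a real in $P_0[g_0]\cap P_1[g_1]$. Then $P_0[g_0]\models\psi(x)$ if and only if $P_1[g_1]\models\psi(x)$.
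\end{claim*}

To prove the claim, apply Lemma \ref{lem-iterate} to each hull, obtaining models $W_k$ and pointclasses $\Gamma_k$ for $k<2$. By elementarity and Lemma \ref{lem-correct}(1), each $W_k$ satisfies $(\dagger)$, with $\Gamma_k$, $B$ and $C$ in place of $\Hom^*$, $B^*$ and $C^*$. By the rest of Lemma \ref{lem-correct}, $\Gamma_k$ is a Wadge initial segment of $\uB^V$, and $\New(\Gamma_k,B)$ exists in $V$ and is the set computed in $W_k$. So Lemma \ref{lem-iterate}(1) gives
\[P_k[g_k]\models\psi(x)\iff x\in\New(\Gamma_k,B).\]
It remains to see that $\Gamma_0=\Gamma_1$. If not, we may assume that $\Gamma_0\subsetneq\Gamma_1$. Let $N=L(\bbR,\Gamma_1)^{W_1}$. This is a level of $L(\bbR^V,\Gamma_1)$, so it belongs to $V$. By Lemma \ref{lem-game}, $\New(\Gamma_0,B)$ is ordinal definable in $N$ from $B$. By $(\dagger)$ it is a continuous preimage of $C$. But $C\in\Gamma_0$, so $\New(\Gamma_0,B)\in\Gamma_0$. This contradiction proves the claim.

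Let $S\in V$ be the tree of attempts to build a real $x$ and a hull $(P,\pi,g)$ such that $x\in P[g]$ and $P[g]\models\psi(x)$. In detail, a branch gives $x$, an enumeration of $\ran(\pi)\prec V_\gamma$, a real coding $g$, and witnesses for the remaining requirements. Those requirements are arithmetic in the two reals and the elementary diagram of the enumeration, and the diagram depends continuously on the enumeration. So $S$ has this meaning in all generic extensions too, with $V_\gamma$ always taken from $V$. By wellordering $V_\gamma$, we regard $S$ as a tree on $\omega\times\Ord$. Define $T$ in the same way from $\neg\psi$. The claim says that $\p[S]\cap\p[T]=\emptyset$ in $V$, so the same holds in $V(\bbR^*_G)$.

Now let $x\in\bbR^*_G$. Choose an infinite $\xi<\lambda$ with $x\in V[G\restrict(\xi+1)]$, and write this model as $V[h]$ with $h\subseteq\Col(\omega,\xi)$. In $V[h]$, take a countable elementary submodel of $(V_\gamma[h],\in,V_\gamma)$ containing $x$, $h$, $\lambda$, $B$ and $C$. Collapsing it gives a hull $(P,\pi,g)$ with $x\in P[g]$. By the choice of $\gamma$, the models $P[g]$ and $V[h]$ agree about $\psi(x)$. So by \eqref{eq-psi}, $x\in\p[S]$ if $x\in A$, and $x\in\p[T]$ otherwise.

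Thus $S$ and $T$ project to $A$ and its complement in $V(\bbR^*_G)$. By Lemma \ref{lem-homstar}, $A\in\Hom^*_G$, contrary to the definition of $A$.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
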